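\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CD}{\mathcal D}
\newcommand{\CS}{\mathcal S}
\newcommand{\CT}{\mathcal T}
\newcommand{\CU}{\mathcal U}
\newcommand{\qed}{\hspace*{\fill}$\Box$\par\medskip}
\newcounter{para}[section]
\renewcommand{\thepara}{(\arabic{section}.\arabic{para})}
\newcommand{\para}[1]{\par\medskip\refstepcounter{para}\label{#1}{\bf\thepara}\qquad}

\begin{document}
\title{\bf The regularity problem for periodic triangulations of $\Z^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every periodic triangulation of $\Z^4$ is regular, which settles
the case left open by Dutour Sikiri\'c and Garber. For every $n\geq5$, we
construct a periodic triangulation of $\Z^n$ which is not regular, although all
its finite parts are.
\end{abstract}

\section{Introduction}

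\para{periodic}
A {\em periodic triangulation} of $\Z^n$ is a face-to-face tiling of $\R^n$ by
simplices which has vertex set $\Z^n$ and is invariant under integral
translations. The classical examples are the Delaunay triangulations, obtained
by lifting $\Z^n$ to the graph of a generic positive definite quadratic form
and projecting the lower faces of the convex hull. They are invariant under
$x\mapsto-x$. In his work on degenerations of abelian varieties, Alexeev
\cite[Example 5.13.1]{Al} described a periodic triangulation of $\Z^4$ without
this symmetry, the so-called red-triangular one.

\para{problem}
Allowing arbitrary heights leads to a wider class. The following notions apply
to every {\em subdivision}, by which we mean a face-to-face tiling of $\R^n$ by
polytopes with vertex set $\Z^n$. Cells may have any dimension, and we identify
them with their vertex sets.

{\bf Definition:}
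A function $f:\Z^n\to\R$ is a {\em lifting} of a subdivision $\CS$ if every
maximal cell $C$ admits an affine function $\ell_C$ with
\[
f=\ell_C\ \mbox{ on } C\qquad\mbox{and}\qquad
f>\ell_C\ \mbox{ on }\Z^n\setminus C .
\]
We call $\CS$ {\em regular} if it has a lifting. We call it {\em locally
regular} if, for every finite $\Omega\subseteq\Z^n$, these conditions can be met
for the maximal cells $C\subseteq\Omega$, with $\Omega\setminus C$ in place of
$\Z^n\setminus C$.

Dutour Sikiri\'c and Garber \cite{DG} classified the periodic triangulations for
$n\leq4$. For $n\leq3$, all of them are Delaunay. For $n=4$, their
computer-assisted enumeration gives exactly four up to $\mathrm{GL}_4(\Z)$: three
Delaunay triangulations and Alexeev's. They also found non-regular periodic
triangulations of $\Z^5$, and they left open whether there is one in dimension
four. The difficulty is that regularity is a linear program with infinitely many
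variables. The test of \cite[\S3.3]{DG} looks for an infeasible finite
subsystem, so it can only detect the failure of local regularity.

We decide the remaining case, and we show that this test is incomplete from
dimension five on.

{\bf Theorem \ref{four}/\ref{higher}/\ref{five}:}
{\em
\begin{itemize}
\item[\rm(a)] Every periodic triangulation of $\Z^4$ is regular.
\item[\rm(b)] For every $n\geq4$, there is a regular periodic triangulation of
$\Z^n$ which is not Delaunay.
\item[\rm(c)] For every $n\geq5$, there is a locally regular periodic
triangulation of $\Z^n$ which is not regular.
\end{itemize}
}

By (a) and the classification for $n\leq3$, the bounds in (b) and (c) are sharp.
The constructions for (b) and (c) do not depend on the classification.

\para{tools}
In \S\ref{refine} we adapt regular refinements, familiar for finite point sets
from \cite{DRS}, to the periodic setting. In \S\ref{dimfour} we write Alexeev's
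triangulation as a refinement of a lattice dicing in the sense of \cite{ER}. No
polynomial lifts it, cf.~\ref{decay}. Our lifting uses Weyl's denominator
identity for the root system $A_2$ and Kostant's partition function \cite{Ko};
the one formula we need is verified directly. The example of \S\ref{dimfive}
contains Alexeev's triangulation in one hyperplane and its mirror image in
another.

\section{Refinements of periodic subdivisions}\label{refine}

\para{refdef}
Let $\CS$ be a subdivision and let $h:\Z^n\to\R$ be any function. We obtain the
{\em refinement} $\CS[h]$ by subdividing every cell according to the lower
convex hull of $h$ on its vertices. Thus, the cells of $\CS[h]$ inside
$C\in\CS$ are the sets where $(h-\ell)|_C$ attains its minimum, for $\ell$
affine. This construction commutes with restriction to subcomplexes, and it
leaves simplices unchanged.

We say that a function is {\em cellwise affine} if, on the vertices of each
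cell, it agrees with some affine function. The function $h$ is cellwise affine
on $\CS[h]$ and on all further refinements.

{\bf Lemma:}
{\em
Let $\CS$ be a periodic subdivision.
\begin{itemize}
\item[\rm(a)] If $\CS$ is locally regular, then so is $\CS[h]$.
\item[\rm(b)] If $h$ is a quadratic form, or a cubic form whose partial
derivatives are cellwise affine on $\CS$, then $\CS[h]$ is periodic.
\item[\rm(c)] Refining $\CS$ successively by all quadratic monomials yields a
triangulation.
\item[\rm(d)] Let $\lambda$ be an integral linear form, $c\in\Z$, and $C\in\CS$.
If $\{x\in C\mid\lambda(x)\in\{c,c+1\}\}$ is non-empty, then it is a cell of
$\CS[\lambda^2]$.
\end{itemize}
}

{\bf Proof:}
For (a), enlarge $\Omega$ by the cells of $\CS$ that meet it, and choose $f$ for
the enlarged set. Then $f+\varepsilon h$ works for small $\varepsilon>0$, since
only finitely many strict inequalities have to be preserved.

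In (b), the function $h(x+v)-h(x)$ is cellwise affine for every $v\in\Z^n$.
Hence $C$ and $C+v$ are subdivided in the same way.

After the refinements in (c), the restrictions of the affine functions to any
cell form an algebra which separates its vertices. So every function on this
cell is affine, and the cell is a simplex.

Finally, $(\lambda-c)(\lambda-c-1)$ is non-negative on $\Z^n$, and its zeros in
$C$ form the set in (d).
\qed

\para{perturb}
Under a growth condition on $h$, a single $\varepsilon$ works everywhere. A
subdivision is called {\em Delaunay} if some positive definite quadratic form is
a lifting of it. Such subdivisions are periodic.

{\bf Proposition:}
{\em
Let $\CS$ be the Delaunay subdivision of the form $Q$, and let $h$ be a
quadratic form or a Lipschitz function. Then $Q+\varepsilon h$ is a lifting of
$\CS[h]$ for all sufficiently small $\varepsilon>0$. In particular, $\CS[h]$ is
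Delaunay in the first case and regular in the second.
}

{\bf Proof:}
Let $C'\subseteq C$ be maximal cells of $\CS[h]$ and $\CS$, and let $x_0\in C'$.
Denote by $\ell$ the affine function agreeing with $Q$ on $C$, and by $m$ the
one agreeing with $h$ on $C'$. All constants below are independent of these
choices.

The function $Q-\ell$ is positive on $\Z^n\setminus C$, and there are only
finitely many cells up to translation. Hence there is a $\delta>0$ with
\[
Q(x)-\ell(x)\geq\delta\,(1+|x-x_0|)^2\qquad\mbox{for }x\in\Z^n\setminus C.
\]
Let $m_0$ be the tangent function of $h$ at $x_0$ in the quadratic case, and the
constant $h(x_0)$ in the Lipschitz case. Then $|h-m_0|\leq K_0(1+|x-x_0|)^2$.
In particular, $m-m_0$ is uniformly bounded on $C'$. Since $C'$ affinely spans
$\R^n$ and has one of finitely many shapes, it follows that
$|h-m|\leq K_1(1+|x-x_0|)^2$.

For $0<\varepsilon<\delta/K_1$, the function $(Q-\ell)+\varepsilon(h-m)$ is
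therefore positive on $\Z^n\setminus C$. On $C$ it equals $\varepsilon(h-m)$,
which vanishes on $C'$ and is positive on $C\setminus C'$.
\qed

\para{jensen}
{\bf Remark:}
Let $f$ be a lifting of $\CS$, and let $x_1,\dots,x_k$ belong to a cell $C$.
If $y_1,\dots,y_k\in\Z^n$ do not all belong to $C$, then
\[
\textstyle\sum_i y_i=\sum_i x_i\qquad\mbox{implies}\qquad
\sum_i f(y_i)>\sum_i f(x_i).
\]
Indeed, $C$ is the intersection of the maximal cells containing it. So one of
them, say $C'$, misses some $y_i$, and we may compare $f$ with $\ell_{C'}$.

\section{Four-dimensional periodic triangulations}\label{dimfour}

\para{dicing}
We write $(p,q,z,a)$ for the coordinates of $\Z^4$, and we identify this lattice
with the integral $3\times3$ matrices having zero row and column sums via
\[
(p,q,z,a)\longmapsto
\begin{pmatrix}-p-a&p&a\\ z+a&q-z&-q-a\\ p-z&z-p-q&q\end{pmatrix}.
\]
Up to sign, the entries form the set
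\[
\Lambda:=\{\,p,\ q,\ p-z,\ q-z,\ p+q-z,\ a,\ p+a,\ q+a,\ z+a\,\}.
\]
Let $\CD$ be the tiling cut out by the hyperplanes $\lambda=c$ with
$\lambda\in\Lambda$ and $c\in\Z$. With $e_p,e_q,e_a$ denoting unit vectors, put
\[
E:=\{e_p,\,e_q,\,e_a\},\qquad O:=\{0,\,o_1,\,o_2\},\qquad B:=E\cup O,
\]
where $o_1:=(1,1,1,0)$ and $o_2:=(0,0,-1,1)$. Both $E$ and $O$ have the sum
$s:=(1,1,0,1)$. Up to scaling, this is the only affine dependence of $B$. Hence
the facets of $B$ are the tetrahedra omitting one point of $E$ and one of $O$,
and any two points of $B$ span an edge.

{\bf Lemma:}
{\em
$\CD$ is the Delaunay subdivision of $Q:=\sum_{\lambda\in\Lambda}\lambda^2$. Its
maximal cells are simplices, except for the cells $x+B$ and $x-B$ with
$x\in\Z^4$.
}

{\bf Proof:}
After subtracting an integral matrix, a maximal cell becomes the polytope of all
matrices with entries in $[0,1]$ and prescribed integral row and column sums.
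Its vertices are $0/1$ matrices, because the incidence matrix of a bipartite
graph is totally unimodular. If the cell is given by
$c_\lambda\leq\lambda\leq c_\lambda+1$, then
$\sum_\lambda(\lambda-c_\lambda)(\lambda-c_\lambda-1)$ vanishes at its vertices
and is positive at all other lattice points. Thus $Q$ is a lifting.

An interior point has all its entries in $(0,1)$, so every row and column sum is
$1$ or $2$. If the total sum is $4$, then the row sums and the column sums are
both $(2,1,1)$ up to order. There are five $0/1$ matrices with these sums, so
the cell is a simplex. If the total sum is $3$, then the vertices are the six
permutation matrices. Subtracting the matrix of the transposition $(23)$ turns
the even ones into $E$ and the odd ones into $O$. The total sums $5$ and $6$
reduce to these cases by exchanging $0$ and $1$.
\qed

\para{red}
For $f:\Z^4\to\R$, the refinements of $x+B$ and $x-B$ are determined by the
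signs of
\[
\beta^+_f(x):=\sum_{e\in E}f(x+e)-\sum_{o\in O}f(x+o),\qquad
\beta^-_f(x):=\sum_{o\in O}f(x-o)-\sum_{e\in E}f(x-e).
\]

{\bf Definition:}
Let $\CT$ be the periodic triangulation obtained from $\CD$ by splitting each
$x+B$ into the three simplices containing $x+O$, and each $x-B$ into the three
simplices containing $x-E$.

Thus $\CD[f]=\CT$ if and only if $\beta_f^+$ and $\beta_f^-$ are positive
everywhere, and $\CD[f]=-\CT$ if and only if both are negative everywhere. By
\ref{jensen}, liftings of $\CT$ and $-\CT$ have these respective signs, too.
Since $O$ is a cell of $\CT$ and $-O$ is not, $\CT$ is not Delaunay.

\para{four}
{\bf Theorem:}
{\em
There is a Lipschitz function $h:\Z^4\to\R$ with $\CD[h]=\CT$. Consequently,
$\CT$ is regular, and so is every periodic triangulation of $\Z^4$.
}

{\bf Proof:}
{\em Step 1: Reduction to one inequality in the plane.}\\
Put $\pi(p,q,z,a):=(q-a,\ 2p+q-z)$ and $R:=\{(1,0),(0,1),(-1,-1)\}$. Then
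\[
\pi(E)=(0,1)+R\qquad\mbox{and}\qquad\pi(O)=(0,1)-R.
\]
For $F:\Z^2\to\R$, define
$\Theta F(y):=\sum_{r\in R}\big(F(y+r)-F(y-r)\big)$. The function
$h:=F\circ\pi$ satisfies
\[
\beta_h^\pm(x)=\Theta F\big(\pi(x)\pm(0,1)\big).
\]
So it suffices to find a Lipschitz function $F$ with $\Theta F>0$ everywhere.

{\em Step 2: A fundamental solution.}\\
Let $X$ and $Y$ be the operators increasing the first and the second argument by
one. Expanding the product shows that
\[
\Theta=(X-1)(Y-1)(X^{-1}Y^{-1}-1).
\]
Consider the Lipschitz function $K(y):=-\max\big(0,\min(y_1,y_2)\big)$. Then
$(X^{-1}Y^{-1}-1)K$ is the indicator function of $\{y_1\geq1,\ y_2\geq1\}$.
Hence $\Theta K$ is the indicator function of the origin.

{\em Step 3: Superposition.}\\
Since $K$ grows at most linearly, the series
\[
F(y):=\sum_{v\in\Z^2}2^{-|v_1|-|v_2|}\,K(y-v)
\]
converges absolutely. Its sum is Lipschitz because the weights are summable, and
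$\Theta F(y)=2^{-|y_1|-|y_2|}>0$. This proves the first claim.

By Proposition \ref{perturb}, $Q+\varepsilon h$ is a lifting of $\CT$ for small
$\varepsilon>0$. By the classification quoted in \ref{problem}, every periodic
triangulation of $\Z^4$ is Delaunay or $\mathrm{GL}_4(\Z)$-equivalent to $\CT$.
\qed

\para{higher}
{\bf Corollary:}
{\em
For every $n\geq4$, there is a regular periodic triangulation of $\Z^n$ which is
not Delaunay.
}

{\bf Proof:}
Denote the additional coordinates by $t=(t_1,\dots,t_{n-4})$. The product of
$\CD$ with the tiling by unit cubes is the Delaunay subdivision of
$Q+\sum_i t_i^2$. Refine it successively by all quadratic monomials involving
some $t_i$. By Proposition \ref{perturb}, the result $\CS$ is Delaunay. It still
restricts to $\CD$ on $\{t=0\}$.

Let $(c_x)_{x\in C}$ be an affine dependence of a cell $C\in\CS$. Since
$t_i\ell$ is cellwise affine for every affine $\ell$, the family
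$(t_i(x)c_x)_{x\in C}$ is a dependence, too. By iteration, so is the restriction
of $(c_x)$ to each layer $\{t=\mbox{const}\}$. If this restriction is non-zero,
then the corresponding layer of $C$ is a translate of $\pm B$.

At most one layer of $C$ can be of this kind. Otherwise, as $C$ lies in a cell
of the product, it would contain four points $(u,t)$, $(v,t)$, $(u,t')$,
$(v,t')$ with $u\neq v$ and $t\neq t'$. Their dependence does not split into
layers.

Thus every cell of $\CS$ is either a simplex or has just one dependence up to
scaling, namely that of a translate of $\pm B$. Regard the function $h$ of
\ref{four} as independent of $t$. Since $\beta_h^\pm>0$, the refinement $\CS[h]$
is a periodic triangulation. It is regular by Proposition \ref{perturb}. It
restricts to $\CT$ on $\{t=0\}$, so it is not invariant under $x\mapsto-x$.
\qed

\para{decay}
In our lifting, the values of $\beta^\pm$ come arbitrarily close to zero. The
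first part of the next lemma shows that this cannot be avoided.

{\bf Lemma:}
{\em
\begin{itemize}
\item[\rm(a)] If $f$ is a lifting of $\CT$, then $\beta_f^+(-ke_p)\to0$ for
$k\to\infty$.
\item[\rm(b)] If $f$ is a lifting of $-\CT$, then
\[
\gamma_f(x):=f(x)+f(x+o_1+o_2-2e_p)-f(x+o_1-e_p)-f(x+o_2-e_p)
\]
satisfies $\gamma_f(x-e_p)>\gamma_f(x)>0$ for all $x\in\Z^4$.
\end{itemize}
}

{\bf Proof:}
Write $D_vf(x):=f(x+v)-f(x)$. Let $P$ belong to one of the sets $E$, $O$, let
$P_1,P_2,P_3$ be the points of the other one, and put $v_i:=P_i-P$. For
$i\neq j$, the pair $\{x+v_i,\,x+v_j\}$ is an edge of $x-P+B$, hence of both
$\CT$ and $-\CT$. So \ref{jensen} yields
\[
D_{v_i}D_{v_j}f>0 .
\]
Moreover, we have
\[
D_{v_1}D_{v_2}D_{v_3}f(x)=\pm\big(\beta_f^+(x-P)+\beta_f^-(x+s-2P)\big),
\]
with the sign $+$ for $P\in O$ and $-$ for $P\in E$. To see this, let $P',P''$
be the two remaining points of $B$, so that $s=P+P'+P''=P_1+P_2+P_3$. On the
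right hand side, the values at $x-P+P'$ and at $x-P+P''$ each occur twice, with
opposite signs. The other eight terms are those of the left hand side.

For (a), take $P=0$. The positive function $A:=D_{e_q}D_{e_a}f$ satisfies
$A(x+e_p)-A(x)>\beta_f^+(x)>0$. Hence $\sum_{k\geq1}\beta_f^+(-ke_p)\leq A(0)$.

For (b), take $P=e_p$. Then $\gamma_f=D_{o_1-e_p}D_{o_2-e_p}f$ is positive, and
so is $D_{-e_p}\gamma_f$, because $\beta_f^\pm<0$.
\qed

{\bf Remark:}
No polynomial $f$ is a lifting of $\CT$. Otherwise, $\beta_f^+(-ke_p)$ would be
a non-zero polynomial in $k$ tending to zero.

\section{A locally regular counterexample in dimension five}\label{dimfive}

\para{cubic}
We will place $\CT$ and $-\CT$ in two hyperplanes so that every lifting
satisfies $\beta^+>\gamma$ along a common ray, contrary to Lemma \ref{decay}. To
keep the surrounding cells periodic, we produce $\CT$ and $-\CT$ by means of a
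cubic form.

{\bf Lemma:}
{\em
The partial derivatives of $g:=2apq+a^2z$ are linear combinations of the
squares $\lambda^2$, $\lambda\in\Lambda$. Moreover, $\CD[g]=\CT$ and
$\CD[-g]=-\CT$.
}

{\bf Proof:}
The first claim is clear for $2aq$, $2ap$ and $a^2$. The remaining derivative is
\[
2pq+2az=(p+q-z)^2-(p-z)^2-(q-z)^2+(z+a)^2-a^2 .
\]
Thus $g(x+v)-g(x)$ is cellwise affine on $\CD$ for every $v\in\Z^4$, and the
functions $\beta_g^\pm$ are constant. Now $g$ is odd, and it vanishes on $B$
except for $g(o_2)=-1$. Hence $\beta_g^+=\beta_g^-=1$.
\qed

\para{five}
{\bf Theorem:}
{\em
For every $n\geq5$, there is a periodic triangulation of $\Z^n$ which is locally
regular, but not regular.
}

{\bf Proof:}
It suffices to treat $n=5$. Indeed, the product of such a triangulation with the
tiling by unit cubes is locally regular. By Lemma \ref{refdef}(a)--(c), it has
a locally regular periodic refinement which is a triangulation. A lifting of the
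latter would restrict to a lifting of the original one.

{\em Step 1: The construction.}\\
We use the coordinates $(p,q,z,a,b)$ and regard $\Z^4$ as the hyperplane
$L:=\{b=0\}$. The map
\[
\varphi(p,q,z,a,b):=(p-z,\ q-z,\ -z,\ b)
\]
identifies the hyperplane $M:=\{a=0\}$ with a second copy of $\Z^4$. Note that
$e_p\in L\cap M$ and $\varphi(e_p)=e_p$. Consider the twelve linear forms
\[
\begin{array}{c}
p,\quad q,\quad p-z,\quad a,\quad -b,\\[0.5ex]
q-z,\quad p+q-z,\quad p+a,\quad q+a,\quad a-b,\quad z+a-b,\quad p-z+b .
\end{array}\tag{$*$}
\]
Those in the first row form a basis of the dual lattice. We start with the
corresponding tiling by unit cubes and refine it in five stages:
\begin{itemize}
\item[(i)] successively by the squares of the forms in the second row of $(*)$,
\item[(ii)] by the cubic form $G:=2ap(q-b)+a^2z$,
\item[(iii)] successively by the squares $(\lambda\circ\varphi)^2$ with
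$\lambda\in\Lambda$,
\item[(iv)] by the cubic form $-g\circ\varphi$,
\item[(v)] successively by all quadratic monomials.
\end{itemize}
By Lemma \ref{refdef}, the result $\CU$ is a locally regular periodic
triangulation, provided that the two cubic forms meet the assumption of part (b)
of that lemma. In stage (iv), this follows from stage (iii) and Lemma
\ref{cubic}. For stage (ii), we check that the derivatives of $G$ lie in the
span of the squares of $(*)$. This span contains $a^2$, $ap$, $aq$, $ab$, and
also
\[
\frac{\partial G}{\partial a}
=(p+q-z)^2-(q-z)^2+(z+a-b)^2-(a-b)^2-(p-z+b)^2+b^2 .
\]

{\em Step 2: $\CU$ restricts to $\CT$ on $L$ and, via $\varphi$, to $-\CT$ on
$M$.}\\
Both hyperplanes are subcomplexes from the start. Up to sign and repetition, the
non-zero restrictions of the forms $(*)$ to $L$ are precisely the elements of
$\Lambda$. By Lemma \ref{refdef}(d), all maximal cells of $\CD$ are therefore
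cells after stage (i). Since $G|_L=g$, stage (ii) produces $\CT$ on $L$, and the
later stages do not change it.

On $M$, every form of $(*)$ is zero or equals $\pm\lambda\circ\varphi$ for some
$\lambda\in\Lambda$. Moreover, $G|_M=0$. Using Lemma \ref{refdef}(d) again, we
see that $M$ carries $\CD$ after stage (iii). Stage (iv) turns it into $-\CT$.

{\em Step 3: A triangle linking the two hyperplanes.}\\
Put
\[
n_1:=(0,0,-1,0,-1)\qquad\mbox{and}\qquad n_2:=(1,0,0,0,-1).
\]
Let $W$ be the set of lattice points at which all forms $(*)$ take values in
$\{0,1\}$. Its points with $b=0$ are those of $B$. If $b=-1$, then the conditions
on $a$ and $a-b$ give $a=0$. Those on $p-z$ and $p-z+b$ give $p-z=1$, and then
those on $q$ and $p+q-z$ give $q=0$. This leaves $n_1$ and $n_2$, which both
qualify. Hence
\[
W=B\cup\{n_1,n_2\},
\]
and $W$ is a cell after stage (i).

The function $G+a$ vanishes on $W$, except for the value $1$ at $e_a$. So
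$W\setminus\{e_a\}$ is a cell after stage (ii). It is a pyramid with apex $o_2$
and base $W\cap M$, and every later refinement of it is the cone over the
refinement of its base.

Now $\varphi(n_2)=e_p-e_a$, so $\varphi$ maps $\{0,n_2\}\subseteq W\cap M$ to a
translate of an edge of $B$. By Step 2, $\{0,n_2\}$ is an edge of $\CU$. Hence
$\{0,n_2,o_2\}$ is a triangle of $\CU$.

{\em Step 4: There is no lifting.}\\
Assume that $f$ is a lifting of $\CU$. By Step 2, $f':=f|_L$ is a lifting of
$\CT$, and $f'':=f\circ(\varphi|_M)^{-1}$ is a lifting of $-\CT$. For $k\geq0$,
write $f_k(x):=f(x-ke_p)$ and
\[
\begin{array}{rcl}
\beta_k&:=&f_k(e_p)+f_k(e_q)+f_k(e_a)-f_k(0)-f_k(o_1)-f_k(o_2),\\[0.5ex]
\gamma_k&:=&f_k(n_2)+f_k(e_q)-f_k(n_1)-f_k(o_1).
\end{array}
\]
Then $\beta_k=\beta^+_{f'}(-ke_p)$, so $\beta_k\to0$ by Lemma \ref{decay}(a).
Next, with $y:=\varphi(n_2)$, we have
\[
\varphi(n_1)=y+o_1-e_p,\qquad
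\varphi(o_1)=y+o_2-e_p,\qquad
\varphi(e_q)=y+o_1+o_2-2e_p .
\]
Thus $\gamma_k=\gamma_{f''}(y-ke_p)$, and Lemma \ref{decay}(b) gives
$\gamma_k\geq\gamma_0>0$.

Finally, we have $n_1+e_p+e_a=0+n_2+o_2$. Applying \ref{jensen} to the translate
of the triangle $\{0,n_2,o_2\}$ by $-ke_p$, we obtain
\[
\beta_k-\gamma_k=f_k(n_1)+f_k(e_p)+f_k(e_a)-f_k(0)-f_k(n_2)-f_k(o_2)>0 .
\]
So $\beta_k>\gamma_0>0$ for all $k\geq0$, contradicting $\beta_k\to0$.
\qed

\end{document}
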